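\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Y}{\mathrm Y}
\newcommand{\B}{\mathrm B}
\newcommand{\UU}{\mathrm U}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\title{Bethe Subalgebras in Twisted Yangians as Centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Nazarov and Olshanski attached to each element $Z$ of $\mathfrak{so}_N$ or
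$\mathfrak{sp}_N$ a subalgebra of the twisted Yangian. For $Z$ with simple
spectrum they proved that it is maximal commutative and found free generators.
We give a short proof, uniform in the three classical series, from the
reflection equation and the Poincar\'e--Birkhoff--Witt theorem. It also shows
that the subalgebra is the centralizer of one of its generators. We include a
uniform proof that its image in the universal enveloping algebra is maximal
commutative.

\section*{Introduction}

Let $\fa_N$ be $\mathfrak{so}_N$ or $\mathfrak{sp}_N$, and let $\Y$ be the
corresponding twisted Yangian [O]. For $Z\in\fa_N$, Nazarov and Olshanski [NO]
defined series $A_1(u),\dots,A_N(u)$ whose coefficients generate the
\emph{Bethe subalgebra} $\B(Z)\subset\Y$. Their main result
[NO, Theorems 3.4 and 3.5] says that $\B(Z)$ is commutative and that, if $Z$ has
simple spectrum, it is maximal commutative and freely generated by alternate
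coefficients of these series. The image of $\B(Z)$ in $\UU(\fa_N)$ is then
maximal commutative too [NO, Theorem 4.6]. We reprove all of this, taking from
[NO] only the definitions.

The proof of maximality in [NO] is the only one we know for twisted Yangians.
It passes to a Poisson algebra and then to an infinite sequence of its
truncations. In each truncation it constructs a slice, computes the rank of the
bracket case by case, and applies the Liouville theorem. None of these steps is
needed in $\Y$ if one uses instead the loop filtration, for which $\gr\Y$ is the
enveloping algebra of twisted polynomial currents. The leading terms of the
generators are then \emph{linear}. They are read off from the adjugate of
$1+vZ$, and for diagonal $Z$ they form a basis of the diagonal twisted currents.
One of them is proportional to $Zt^2$, and a single differentiation shows that
only polynomials in diagonal currents commute with $Zt^2$. This gives freeness
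and maximality together; see Section~2.

The closest earlier work concerns the untwisted Yangians of simple Lie algebras.
Ilin [I] proved maximality of their Bethe subalgebras, and Ilin and Rybnikov
[IR2, Theorem A] found the graded images of these subalgebras for the loop
filtration. The idea of using this filtration is taken from that work. Our
Lemma~\ref{cent} is a variant of the leading monomial argument in
[IR1, Proposition 2.6]. Commutative subalgebras of this kind were described as
centralizers of elements of low degree by Rybnikov [R]. Our contribution is to
carry this approach out for twisted Yangians, where it comes down to
Lemmas~\ref{symb} and~\ref{cent}.

Commutativity is proved in Section~1. As in [NO], the method is that of Sklyanin
[S], and Lemma~\ref{exch} and Proposition~\ref{central} are standard; compare
[MNO]. We replace the chain of partial transpositions in [NO] by one partial
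trace identity. It says that a product of two transfer matrices is again a
transfer matrix, a principle developed in general by Appel and Vlaar [AV].

The image in $\UU(\fa_N)$ is treated at the end of Section~2. It quantizes a
shift of argument subalgebra of Mishchenko and Fomenko [MF]. Here we do use a
slice, as in [NO], and follow the approach of Tarasov [T] and Kostant [K]. We
claim no new idea in this part, but prove what is needed.

\section{Bethe subalgebras in twisted Yangians}

Let $N\ge2$ and $V=\CC^N$. Label the basis of $V$ by $-n,\dots,n$, where
$n=\lfloor N/2\rfloor$ and $0$ is omitted for even $N$. Put $\varepsilon_i=1$ for
$\mathfrak{so}_N$ and $\varepsilon_i=\operatorname{sgn}i$ for $\mathfrak{sp}_N$.
The rule $E_{ij}'=\varepsilon_i\varepsilon_jE_{-j,-i}$ on matrix units defines an
involutive antiautomorphism of $\End V$. It commutes with the ordinary
transposition $X\mapsto X^{\mathsf T}$, and $\fa_N=\{X\mid X'=-X\}$. Set
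\[
P=\sum_{i,j}E_{ij}\otimes E_{ji},\quad
Q=\sum_{i,j}E_{ij}'\otimes E_{ji},\quad
R(x)=1-\frac Px,\quad \tilde R(x)=1-\frac Qx .
\]
Subscripts will indicate the tensor factors on which an operator acts, or over
which a trace is taken. Since $Q=ww^{\mathsf T}$ with
$w=\sum_i\varepsilon_i\,e_i\otimes e_{-i}$, for $X\in\End V$ we have
\begin{equation}\label{Q}
Q_{21}=Q,\quad X_1Q=X_2'Q,\quad QX_1=QX_2',\quad
QX_1Q=(\tr X)\,Q,\quad \tr_1Q=1 .
\end{equation}
We need the Yang--Baxter equation in two forms. The second is obtained from the
first by applying $'$ in factor $3$ and exchanging factors $1$ and $2$:
\begin{equation}\label{YB}
\begin{aligned}
R_{12}(x)R_{13}(x+y)R_{23}(y)&=R_{23}(y)R_{13}(x+y)R_{12}(x),\\
R_{12}(x)\tilde R_{13}(y)\tilde R_{23}(x+y)&=
\tilde R_{23}(x+y)\tilde R_{13}(y)R_{12}(x).
\end{aligned}
\end{equation}

The Yangian of $\gl_N$ is generated by the coefficients of the entries of a
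matrix series $T(u)=1+O(u^{-1})$, subject to
$R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v)$. The \emph{twisted Yangian} $\Y$ is its
subalgebra generated by the entries $S^{(r)}_{ij}$ of the coefficients of
\[
S(u)=T(u)\,T'(-u)=1+S^{(1)}u^{-1}+S^{(2)}u^{-2}+\cdots .
\]
The \emph{loop filtration} $0=\Y_{-1}\subset\Y_0\subset\Y_1\subset\cdots$ is
defined by $\deg S^{(r)}_{ij}=r-1$. Let
\[
\fg=\{X(t)\in\gl_N[t]\mid X(t)'=-X(-t)\},
\]
graded by the powers of $t$. The following basic facts are all that we quote
about $\Y$; see [O], [MNO, Section 3] or [M, Chapter 2]. Part (b) is the
Poincar\'e--Birkhoff--Witt theorem.

\begin{proposition}\label{known}
\textup{(a)} The reflection equation holds:
\[
R(u-v)S_1(u)\tilde R(-u-v)S_2(v)=S_2(v)\tilde R(-u-v)S_1(u)R(u-v).
\]
\textup{(b)} There is an isomorphism of graded algebras $\gr\Y\to\UU(\fg)$
taking the class of $S^{(r)}_{ij}$ to $E_{ij}\,t^{r-1}-E_{ij}'\,(-t)^{r-1}$.

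\noindent\textup{(c)} There is a homomorphism $\rho:\Y\to\UU(\fa_N)$ with
$S_{ij}(u)\mapsto\delta_{ij}+(E_{ij}-E_{ij}')(u\pm\frac12)^{-1}$, where the sign
is $+$ for $\mathfrak{so}_N$ and $-$ for $\mathfrak{sp}_N$.
\end{proposition}

Fix $Z\in\End V$ with $Z'=Z$ or $Z'=-Z$. We consider operators on tensor powers
of $V$ with entries in $\Y((u^{-1}))((v^{-1}))$. Elements of the field
$\CC((u^{-1}))((v^{-1}))$ are called scalars. Each tensor factor $a$ carries its
own parameter $u_a\in(u+\mathbb Z)\cup(v+\mathbb Z)$, and these parameters are
distinct. Write
\[
S_a=S_a(u_a),\qquad R_{ab}=R_{ab}(u_a-u_b),
\]
\[
I_{ab}=\tilde R_{ab}(-u_a-u_b),\qquad J_{ab}=\tilde R_{ab}(-u_a-u_b-N).
\]
Let $K$ and $L$ be disjoint sequences of distinct tensor factors, and $KL$ their
concatenation. With arrows referring to the order of a sequence, put
\[
I_{K,L}=\prod_{a\in K}^{\rightarrow}\prod_{b\in L}^{\rightarrow}I_{ab},\qquad
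J_{K,L}=\prod_{a\in K}^{\rightarrow}\prod_{b\in L}^{\rightarrow}J_{ab},\qquad
R_{K,L}=\prod_{a\in K}^{\rightarrow}\prod_{b\in L}^{\leftarrow}R_{ab}.
\]
The two product signs may be interchanged, since this only reorders factors with
no common index. In particular $I_{K,L}=I_{L,K}$ and $J_{K,L}=J_{L,K}$. Put also
\[
S_K=\prod_{a\in K}^{\rightarrow}\Bigl(S_a
\prod_{b\text{ after }a}^{\rightarrow}I_{ab}\Bigr),\qquad
Z_K=\prod_{a\in K}^{\rightarrow}\Bigl(Z_a
\prod_{b\text{ after }a}^{\rightarrow}J_{ab}\Bigr).
\]
The operators $I_{K,L}$ and $S_K$ are invertible, and
\begin{equation}\label{concat}
S_{KL}=S_K\,I_{K,L}\,S_L,\qquad Z_{KL}=Z_K\,J_{K,L}\,Z_L .
\end{equation}
Let $H_K$ be the idempotent antisymmetrizer over the factors in $K$.

For $1\le k\le N$ take $K=(1,\dots,k)$, $L=(k+1,\dots,N)$ and $u_a=u-a$, and set
\begin{equation}\label{A}
A_k(u)=\tr\bigl(H_{KL}\,S_K\,I_{K,L}\,Z_L\bigr)=\sum_{r\ge0}A_k^{(r)}u^{-r}.
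\end{equation}
These are the series of [NO, Section 3]; the scalar denominators written there
are absorbed in our normalization of $\tilde R$. The elements $A_k^{(r)}$
generate the \emph{Bethe subalgebra} $\B(Z)$.

\begin{lemma}\label{exch}
Let $b$ immediately follow $a$ in $K$, and let $K^*$ be obtained from $K$ by
exchanging them. Then $R_{ab}X_K=X_{K^*}R_{ab}$, where $X_K$ is any of
$I_{K,L}$, $J_{K,L}$, $R_{K,L}$, $R_{L,K}$, $S_K$, $Z_K$.
\end{lemma}

\begin{proof}
In the first four cases put the product over $L$ outside. The factors involving
$a$ or $b$ then come in adjacent pairs, and $R_{ab}$ passes through each pair,
reversing it, by \eqref{YB}. For $S_{(a,b)}$ the claim is the reflection
equation. For $Z_{(a,b)}$ note that
$Z_aQ_{ab}Z_b=Z_b'Q_{ab}Z_a'=Z_bQ_{ab}Z_a$ by \eqref{Q}. So $Z_{(a,b)}$ equals
$Z_{(b,a)}$ and commutes with $P_{ab}$. For $K=K_1(a,b)K_2$ apply these cases to
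\[
S_K=S_{K_1}\,I_{K_1,(a,b)K_2}\,S_{(a,b)}\,I_{(a,b),K_2}\,S_{K_2}
\]
and to the same factorization of $Z_K$.
\end{proof}

We draw two consequences. First, moving $K$ past $L$ one exchange at a time
gives
\begin{equation}\label{swap}
R_{K,L}\,S_{KL}=S_{LK}\,R_{K,L},\qquad R_{K,L}\,Z_{KL}=Z_{LK}\,R_{K,L}.
\end{equation}
Second, call $K$ a \emph{string} if $u_a-u_b=1$ whenever $b$ immediately follows
$a$. Then $R_{ab}=1-P_{ab}$ for these pairs, and the kernels of these operators
span $\ker H_K$. So for a string $K$ each operator $X$ of Lemma~\ref{exch}
preserves $\ker H_K$, that is,
\begin{equation}\label{pres}
H_KX=H_KXH_K .
\end{equation}
The same reasoning applies to $S_{KL}$, $S_{LK}$, $Z_{KL}$, $Z_{LK}$. It also
applies to the inverses of the operators $I$ and $S$, because the relation of the
lemma passes to inverses. Property \eqref{pres} is inherited by products.

The next lemma accounts for the shift by $N$ in $J_{ab}$.

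\begin{lemma}\label{trace}
If $X$ acts trivially on the tensor factors in $L$, then
\[
\tr_K\bigl(I_{K,L}^{-1}\,X\,J_{K,L}\bigr)=\beta\,\tr_KX,\qquad
\beta=\prod_{a\in K,\ b\in L}\bigl(1-(u_a+u_b+N)^{-2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $K=(a)$, $L=(b)$, $Q=Q_{ab}$ and $y=u_a+u_b+N$. Then $J_{ab}=1+Q/y$, and
$I_{ab}^{-1}=1-Q/y$ because $Q^2=NQ$. The claim follows from
$\tr_a(QX)=\tr_a(XQ)$ and $\tr_a(QXQ)=\tr_aX$; see \eqref{Q}.

Now use induction on the lengths. If $K=K_1K_2$, then
$I_{K,L}=I_{K_1,L}I_{K_2,L}$, and likewise for $J$. Take the trace first over
$K_1$ and then over $K_2$. If $L=L_1L_2$, then $I_{K,L}=I_{K,L_1}I_{K,L_2}$, and
likewise for $J$. Apply the claim for $L_2$ to $I_{K,L_1}^{-1}XJ_{K,L_1}$, and
then the claim for $L_1$ to $X$.
\end{proof}

\begin{proposition}\label{central}
The coefficients of $A_N(u)$ are central in $\Y$.
\end{proposition}

\begin{proof}
Let $K=(a)$ with $u_a=u$, and let $L$ be a string with parameters
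$v-1,\dots,v-N$. Then \eqref{swap} reads
$R_{K,L}\,S_a\,I_{K,L}\,S_L=S_L\,I_{K,L}\,S_a\,R_{K,L}$. By \eqref{pres} all the
factors descend to the quotient $V\otimes\Lambda^NV$, where $S_L$ acts as
$A_N(v)$. For $G\in GL(V)$ the invertible operators $R_{K,L}$ and $I_{K,L}$
commute with $G\otimes G^{\otimes N}$ and $(G')^{-1}\otimes G^{\otimes N}$
respectively. By Schur's lemma they act on the quotient as nonzero scalars.
Hence $S(u)A_N(v)=A_N(v)S(u)$.
\end{proof}

\begin{theorem}\label{comm}
The algebra $\B(Z)$ is commutative.
\end{theorem}

\begin{proof}
For any sequence $K$ put $M_K=S_K^{-1}Z_K$ and $\tau_K=\tr_K(H_KM_K)$.

First let $K,L$ be as in \eqref{A}. The projector $H_{KL}$ has rank one, so
$H_{KL}S_{KL}=A_N(u)H_{KL}$ by \eqref{pres}. The operator $\tr_KH_{KL}$ is a
multiple of $H_L$ by Schur's lemma, and has trace $1$. So \eqref{concat} gives
\[
A_k(u)=\tr\bigl(H_{KL}\,S_{KL}\,M_L\bigr)=\binom Nk^{-1}A_N(u)\,\tau_L .
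\]
By Proposition~\ref{central} it remains to prove $\tau_K\tau_L=\tau_L\tau_K$ for
any strings $K$ and $L$ with parameters in $u+\mathbb Z$ and $v+\mathbb Z$
respectively.

Write $I=I_{K,L}$ and $J=J_{K,L}$, so that $M_{KL}=S_L^{-1}I^{-1}M_KJZ_L$. The
constant matrix $H_K$ can be moved cyclically under $\tr_K$. Using \eqref{pres}
for $I^{-1}$, then \eqref{pres} for $M_KJ$, and then Lemma~\ref{trace}, we get
\[
\tr_K(H_KI^{-1}M_KJ)=\tr_K(I^{-1}H_KM_KJH_K)=\tr_K(I^{-1}H_KM_KJ)=\beta\,\tau_K .
\]
Since $Z_L$ has scalar entries, this yields the first of the equalities
\[
\tr(H_KH_LM_{KL})=\beta\,\tau_L\tau_K,\qquad
\tr(H_KH_LM_{LK})=\beta\,\tau_K\tau_L .
\]
The second follows by symmetry, with the same $\beta\ne0$. The left-hand sides
are the traces of the operators induced by $M_{KL}$ and $M_{LK}$ on the quotient
by $\ker H_K+\ker H_L$. The operator $R_{K,L}$ is invertible, has scalar entries
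and descends to this quotient. By \eqref{swap} it conjugates $M_{KL}$ into
$M_{LK}$. So the two traces are equal.
\end{proof}

\begin{theorem}\label{main}
Let $Z\in\fa_N$ have $N$ distinct eigenvalues. Then $\B(Z)$ is the centralizer of
$A_{N-1}^{(3)}$ in $\Y$, and is therefore maximal commutative. As a commutative
algebra it is freely generated by the elements
\begin{equation}\label{gens}
A_k^{(r)},\qquad 1\le k\le N,\quad r\ge1,\quad N-k+r\ \text{even}.
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{main}}

Throughout this section $Z\in\fa_N$ has $N$ distinct eigenvalues, and $H$ is the
antisymmetrizer on $V^{\otimes N}$. A matrix $X$ with commuting entries satisfies
$\det X=\tr(HX_1\cdots X_N)$. Hence
\begin{equation}\label{det}
\det(X+vZ)=\sum_{k=0}^N\binom Nk v^{N-k}\,
\tr\bigl(HX_1\cdots X_kZ_{k+1}\cdots Z_N\bigr).
\end{equation}
Expand the adjugate of $1+vZ$ as
\[
\det(1+vZ)\,(1+vZ)^{-1}=C_0+C_1v+\dots+C_{N-1}v^{N-1}.
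\]
Differentiating \eqref{det} at the identity matrix in the direction $X$ gives
\begin{equation}\label{lin}
\tr(C_{N-k}X)=\binom Nk\sum_{a=1}^k\tr\bigl(HX_aZ_{k+1}\cdots Z_N\bigr).
\end{equation}
This identity is linear in $X$, so it holds for noncommuting entries as well.

Since $Z'=-Z$, the polynomial $\det(1+vZ)$ is even. So $C_m$ equals $(-Z)^m$ plus
a combination of $Z^{m-2},Z^{m-4},\dots$. In particular $C_1=-Z$ and
$C_m'=(-1)^mC_m$. As the spectrum is simple,
$C_0^{\mathsf T},\dots,C_{N-1}^{\mathsf T}$ form a basis of the centralizer $\fc$
of $Z^{\mathsf T}$ in $\gl_N$. Thus the abelian Lie algebra $\fh=\fg\cap\fc[t]$
has the basis
\begin{equation}\label{basis}
C_m^{\mathsf T}\,t^{r-1},\qquad 0\le m\le N-1,\quad r\ge1,\quad m+r\ \text{even}.
\end{equation}

The \emph{symbol} of an element of $\Y_d\setminus\Y_{d-1}$ is its class in
$\Y_d/\Y_{d-1}$. We view it in $\UU(\fg)$ by Proposition~\ref{known}(b).

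\begin{lemma}\label{symb}
If $r\ge1$ and $N-k+r$ is even, the symbol of $\binom NkA_k^{(r)}$ is
$2\,C_{N-k}^{\mathsf T}\,t^{r-1}$, up to an additive constant when $r=1$.
\end{lemma}

\begin{proof}
Expand \eqref{A} in powers of $u^{-1}$. A product of entries of
$S^{(r_1)},\dots,S^{(r_p)}$ with $p\ge1$ occurs in $A_k^{(r)}$ only if
$r_1+\dots+r_p\le r$. So it lies in $\Y_{r-2}$ unless $p=1$ and $r_1=r$. Terms of
the latter kind involve only the constant term $1$ of each $I_{ab}$ and
$J_{ab}$, and only the leading term of $(u-a)^{-r}$. By \eqref{lin},
\[
\binom NkA_k^{(r)}\equiv\tr\bigl(C_{N-k}S^{(r)}\bigr)\mod \Y_{r-2}+\CC .
\]
With $C=C_{N-k}^{\mathsf T}$, the class of the right-hand side in
$\Y_{r-1}/\Y_{r-2}$ is $C\,t^{r-1}-C'(-t)^{r-1}=2\,C\,t^{r-1}$.
\end{proof}

\begin{lemma}\label{cent}
The centralizer of $Z^{\mathsf T}t^2$ in $\UU(\fg)$ is $\UU(\fh)$.
\end{lemma}

\begin{proof}
Symmetrization $\Sym(\fg)\to\UU(\fg)$ is an isomorphism of $\fg$-modules, and it
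maps $\Sym(\fh)=\Sym(\fg)\cap\Sym(\fc[t])$ onto $\UU(\fh)$. So it suffices to
show that the derivation $D=\ad(Z^{\mathsf T}t^2)$ of $\Sym(\gl_N[t])$ has kernel
$\Sym(\fc[t])$.

Take an eigenbasis of $Z^{\mathsf T}$, with eigenvalues $z_i$. Let $x_{ij}^{(p)}$
be the matrix units of this basis multiplied by $t^p$. Then
$Dx_{ij}^{(p)}=(z_i-z_j)\,x_{ij}^{(p+2)}$, and the $x_{ii}^{(p)}$ span $\fc[t]$.
If $f\notin\Sym(\fc[t])$, choose a variable $x_{ij}^{(p)}$ with $i\ne j$
occurring in $f$, with $p$ as large as possible. Then $x_{ij}^{(p+2)}$ does not
occur in $f$, so
\[
\frac{\partial(Df)}{\partial x_{ij}^{(p+2)}}
=(z_i-z_j)\,\frac{\partial f}{\partial x_{ij}^{(p)}}\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\B_0$ be the subalgebra generated by the elements \eqref{gens}, and let
$\mathcal C$ be the centralizer of $A_{N-1}^{(3)}$. By Theorem~\ref{comm} we have
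$\B_0\subset\B(Z)\subset\mathcal C$.

Subtract suitable constants from the elements \eqref{gens} with $r=1$. By
Lemma~\ref{symb}, the symbols of the elements \eqref{gens} are then the basis
vectors \eqref{basis} of $\fh$, up to nonzero factors. Hence the symbols of the
monomials in these elements form a basis of $\UU(\fh)$. In particular the
monomials are linearly independent.

The symbol of $A_{N-1}^{(3)}$ is a nonzero multiple of $Z^{\mathsf T}t^2$. By
Lemma~\ref{cent}, the symbol of any nonzero $x\in\mathcal C$ lies in $\UU(\fh)$.
So it is the symbol of some $x_0\in\B_0$. The element $x-x_0\in\mathcal C$ has
smaller degree than $x$, and induction on the degree gives $x\in\B_0$. Thus
$\B_0=\B(Z)=\mathcal C$.
\end{proof}

We turn to the image $\rho(\B(Z))$. Give $\UU(\fa_N)$ its standard filtration.
Identify $\gr\UU(\fa_N)=\Sym(\fa_N)$ with the polynomial functions of
$X\in\fa_N$, so that $E_{ij}-E_{ij}'$ becomes the entry $X_{ij}$. Let
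$\mathcal F\subset\Sym(\fa_N)$ be the subalgebra generated by the coefficients of
$\det(u+X+vZ)$ as a polynomial in $u,v$.

In $\rho(S(u))$ every element of $\fa_N$ comes with at least one factor $u^{-1}$.
So $\rho(A_k^{(r)})$ has degree at most $r$, and its class in degree $r$ is the
coefficient of $u^{-r}$ in
\[
\tr\bigl(H\,(1+X/u)_1\cdots(1+X/u)_k\,Z_{k+1}\cdots Z_N\bigr).
\]
By \eqref{det} these classes are, up to nonzero factors, the coefficients of
$\det(1+X/u+vZ)=u^{-N}\det(u+X+uvZ)$ other than the constant $\det Z$. Therefore
\begin{equation}\label{MF}
\mathcal F\subset\gr\rho(\B(Z)).
\end{equation}

The centralizer $\fa^0$ of $Z$ in $\fa_N$ is spanned by the odd powers of $Z$,
and is a Cartan subalgebra. Choose positive roots, let
$\fa_N=\bigoplus_j\fa^j$ be the grading by height, and put
$\fb=\bigoplus_{j\ge0}\fa^j$. Let $E\in\fa^{-1}$ be a sum of nonzero root
vectors, one for each negative simple root. For $j\ge0$ we have
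$[E,\fa^{-j}]=\fa^{-j-1}$, because $E$ is the lowering element of an
$\mathfrak{sl}_2$-triple for which $\fa^j$ has weight $2j$. (For
$\mathfrak{so}_2$ there are no roots, $E=0$, and the equality is trivial.)

\begin{lemma}\label{slice}
Every polynomial function on $E+\fb$ is the restriction of an element of
$\mathcal F$.
\end{lemma}

\begin{proof}
For odd $m\ge1$ write $(Z+sE)^m=\sum_jW_{mj}\,s^j$, so that $W_{mj}\in\fa^{-j}$.
This matrix commutes with $Z+sE$, whence $[Z,W_{m,j+1}]=-[E,W_{mj}]$. The
$W_{m0}$ span $\fa^0$, and $\ad Z$ is bijective on $\fa^{-j-1}$. By induction,
for each $j\ge0$ the $W_{mj}$ span $\fa^{-j}$.

Let $f_{mj}(X)$ be the coefficient of $s^{j+1}$ in $\tr(Z+sX)^{m+1}/(m+1)$. It
lies in $\mathcal F$ by Newton's identities. Substitute
$X=E+X^{(0)}+X^{(1)}+\cdots$ with $X^{(i)}\in\fa^i$. Each term of $f_{mj}$
contains $j+1$ of these summands, and vanishes unless their heights add up to
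zero. Hence
\[
f_{mj}(X)=\tr\bigl(W_{mj}X^{(j)}\bigr)
+\text{a polynomial in }X^{(0)},\dots,X^{(j-1)} .
\]
The trace form pairs $\fa^{-j}$ with $\fa^j$ perfectly. By induction on $j$, all
coordinates of $X^{(j)}$ are restrictions of elements of $\mathcal F$.
\end{proof}

\begin{theorem}
If $Z\in\fa_N$ has $N$ distinct eigenvalues, then $\rho(\B(Z))$ is a maximal
commutative subalgebra of $\UU(\fa_N)$.
\end{theorem}

\begin{proof}
Let $\mathcal D\supset\rho(\B(Z))$ be a commutative subalgebra, and put
$d=\dim\fb$. The elements of $\gr\mathcal D$ Poisson commute. So at a regular
point $\xi\in\fa_N^*$ their differentials span an isotropic subspace for the form
$\xi([\,\cdot\,,\cdot\,])$. Such a subspace has dimension at most
$(\dim\fa_N+\operatorname{rank}\fa_N)/2=d$. Hence any $d+1$ elements of
$\gr\mathcal D$ are algebraically dependent.

By Lemma~\ref{slice}, choose $f_1,\dots,f_d\in\mathcal F$ restricting to
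coordinates on $E+\fb$. They lie in $\gr\mathcal D$ by \eqref{MF}. We claim that
every $x\in\gr\mathcal D$ is a polynomial in them. After subtracting such a
polynomial we may assume that $x$ vanishes on $E+\fb$. Take a nontrivial relation
$\sum_ip_i(f_1,\dots,f_d)\,x^i=0$. If $x\ne0$, we can cancel a power of $x$ and
assume that the polynomial $p_0$ is nonzero. Restriction to $E+\fb$ then gives
$p_0=0$, a contradiction. This proves the claim. Thus
$\gr\mathcal D\subset\mathcal F\subset\gr\rho(\B(Z))$, and
$\mathcal D=\rho(\B(Z))$.
\end{proof}

The same proofs give the results of [NO] on the Yangian of $\gl_N$, namely
Proposition~1.2, Theorem~1.3 and Proposition~2.6 there. Replace $S(u)$ by $T(u)$,
all $I_{ab}$, $J_{ab}$ and $\beta$ by $1$, the Lie algebras $\fg$ and $\fa_N$ by
$\gl_N[t]$ and $\gl_N$, and $\rho$ by the evaluation homomorphism. Drop the
condition on $Z'$, all parity conditions and the factor $2$ in Lemma~\ref{symb}.
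In this case $C_1=\tr Z-Z$, which has the same adjoint action as $-Z$.

\end{document}
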